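\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{step}[thm]{}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}

\title[Rationally fibered Fano $4$-folds]{The Picard number of rationally
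fibered Fano $4$-folds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}
\noindent A product of two del Pezzo surfaces is a Fano $4$-fold with Picard
number at most $18$. In a series of papers, Casagrande has used birational
geometry to show that such products account for all smooth complex Fano
$4$-folds $X$ with large Picard number $\rho_X$. One step of that work deals
with the case where $X$ has a \emph{rational contraction of fiber type}. This
is a rational map $X\dasharrow Y$ onto a normal projective variety of smaller
dimension which, after finitely many flips of $X$, becomes a morphism with
connected fibers. The purpose of this note is to give a simpler proof of the
two main results of \cite{fibrations}.

\begin{thm}[\cite{fibrations}, Th.~1.1]\label{main}
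Let $X\dasharrow Y$ be a rational contraction of fiber type of a smooth Fano
$4$-fold, and assume that $Y$ is not a point, $\pr^1$, or $\pr^2$. Then
$\rho_X\leq 18$, and if $\rho_X=18$ then $X$ is a product of surfaces.
\end{thm}

\begin{thm}[\cite{fibrations}, Th.~1.2]\label{second}
Let $X$ be a smooth Fano $4$-fold which is not a product of surfaces. If some
dominant rational map from $X$ to a $3$-fold is regular and proper on an open
subset of $X$, then $\rho_X\leq 12$.
\end{thm}

Stronger statements are now available. The bound in Th.~\ref{second} has been
lowered to $9$ in \cite{CS}, and every Fano $4$-fold with $\rho_X>12$
\cite{products}, or even with $\rho_X>9$ \cite{towards}, is a product of
surfaces. These papers build on \cite{fibrations}, and we know of no earlier
proof of Th.~\ref{main} that is independent of it.

The proof in \cite{fibrations} relies on:
\begin{enumerate}[--]
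\item the classification of fixed prime divisors of Fano $4$-folds
\cite{eff,blowup};
\item earlier bounds on $\rho_X$, for elementary and quasi-elementary rational
contractions \cite{eff}, for Lefschetz defect two \cite{cdue}, and for certain
divisors of type $(3,2)$ \cite[Prop.~5.32]{blowup};
\item Prokhorov's bound on the degree of Gorenstein canonical Fano $3$-folds
\cite{prok}.
\end{enumerate}
We use none of these, and we assume no result of \cite{fibrations}. From the
theory of Fano $4$-folds we keep two inputs of the original proof: the theorem
on the Lefschetz defect from \cite{codim}, and the description of the flips of
$X$. They are stated in \S\ref{quoted}, together with the results that we need
on conic bundles and on $3$-folds.

Here is how the argument goes. We choose $Y$ with $\rho_Y$ as large as
possible, and work with a model $f\colon\w X\to Y$ where the map is regular.
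The classification of fixed divisors is replaced by a single numerical
statement, obtained by bend-and-break (Lemma \ref{key}). If $Y$ is a surface
with $\rho_Y\geq 4$, we obtain $\rho_X\leq\rho_Y+8$ and $\rho_Y\leq 9$. If
$\rho_Y\in\{2,3\}$, we map $Y$ onto $\pr^1$ and count components of fibers.

The main simplification occurs when $\dim Y=3$. By pushing forward to $Y$ the
intersection of two movable divisors of $\w X$, we see that every elementary
divisorial contraction of $Y$ has discrepancy greater than one, provided that
$\rho_Y\geq 5$ (Prop.~\ref{discrepancy}). This computation takes the place of
the case by case study of the contractions of $Y$ in \cite{eff,fibrations}.
Riemann--Roch then forces such a contraction to be the blow-up of a smooth
point, and a direct estimate of the anticanonical degree gives $\rho_Y\leq 9$
(Prop.~\ref{weak}).

Sections \ref{prel} to \ref{secweak} contain the tools. The case of surfaces
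is treated in \S\ref{secsurf}, and that of $3$-folds in \S\ref{sec3}, where we
also deduce the two theorems. Several short arguments are adapted from earlier
papers; we give them in full and indicate their origin where they appear.

\subsection{Notation and terminology}
\noindent We work over $\mathbb{C}$, and follow \cite{KM,hukeel}. A
\emph{contraction} is a projective surjective morphism with connected fibers
between normal varieties. It is \emph{$K$-negative} if $-K$ is relatively
ample, and \emph{elementary} if the Picard number drops by one. A \emph{SQM}
is a birational map between normal $\Q$-factorial projective varieties that is
an isomorphism in codimension one; we use the same word for its target. A
\emph{rational contraction} is a SQM followed by a contraction. A divisor and
its transforms under SQMs usually have the same name.

The \emph{degree} of a curve $C$ is $-K\cdot C$. A prime divisor $D$ is
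\emph{covered by curves of degree one} if some irreducible family of integral
curves of degree one sweeps out a dense subset of $D$. If this fails, a very
general point of $D$ lies on no curve of degree one contained in $D$. The
\emph{discrepancy} of an elementary divisorial contraction $g\colon Y\to Z$,
with exceptional divisor $G$, is the number $a$ such that $K_Y=g^*K_Z+aG$.

A projective variety $Y$ is \emph{log Fano} if $-(K_Y+\Theta)$ is ample for
some klt pair $(Y,\Theta)$. A $\Q$-factorial log Fano variety is a Mori dream
space \cite[Cor.~1.3.2]{BCHM}. Thus its cones $\Nef\subseteq\Mov\subseteq\Eff$
are rational polyhedral, nef divisors are semiample, and one can run a MMP for
any divisor, also relative to a contraction; this MMP terminates for any choice
of the rays. Targets of rational contractions are again log Fano
\cite[Lemma 2.8]{PS}, and a composition of rational contractions, with
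$\Q$-factorial intermediate variety, is a rational contraction
\cite[Rem.~2.8]{eff}.

For a closed subset $D\subset X$, let $\N(D,X)\subseteq\N(X)$ be the span of
the classes of curves in $D$. If $f\colon X\to Y$ is a contraction, then
$f_*\colon\N(X)\to\N(Y)$ is onto, so that
\begin{equation}\label{codim}
\codim\N(D,X)\geq\codim\N(f(D),Y).
\end{equation}

\section{Preliminaries on rational contractions}\label{prel}
\subsection{Results from the literature}\label{quoted}
\noindent The \emph{Lefschetz defect} $\delta_X$ of a smooth Fano variety $X$
is the maximum of $\codim\N(D,X)$ over all prime divisors $D\subset X$.

\begin{thm}[\cite{codim}, Cor.~1.3]\label{defect}
A smooth Fano $4$-fold with $\delta_X\geq 3$ either has $\rho_X\leq 6$, or is
a product of del Pezzo surfaces.
\end{thm}

The next statement comes from Kawamata's description of small contractions of
smooth $4$-folds \cite{kawsmall}.

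\begin{thm}[\cite{eff}, Rem.~3.6 and 3.7; see also \cite{CS}, \S 2.2]\label{SQM}
Let $X$ be a smooth Fano $4$-fold.
\begin{enumerate}[$(a)$]
\item Every SQM $\w X$ of $X$ is smooth, and $X\dasharrow\w X$ is resolved by
morphisms $p\colon\wi X\to X$ and $q\colon\wi X\to\w X$, where $p$ blows up
disjoint surfaces $L_j\cong\pr^2$ with normal bundle $\ol(-1)^{\oplus2}$, and
$q$ blows up disjoint curves $\ell_j\cong\pr^1$ with normal bundle
$\ol(-1)^{\oplus3}$. The two maps have the same exceptional divisors
$P_j\cong L_j\times\ell_j$, with normal bundle $\ol(-1,-1)$.
\item Every rational contraction of $X$ is regular and $K$-negative on some
SQM of $X$.
\end{enumerate}
\end{thm}

The curves $\ell_j$ are called the \emph{exceptional lines} of $\w X$; they
have degree $-1$. If $N\in\Nu(\w X)$ has transform $N_X\in\Nu(X)$, intersecting
with the fibers of $p$ gives
\begin{equation}\label{transform}
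p^*N_X=q^*N+\sum_j(N\cdot\ell_j)P_j.
\end{equation}
For $N=-K_{\w X}$ this has the following consequence.

\begin{remark}\label{degree}
An integral curve in $\w X$ which is not an exceptional line, and meets $s\geq0$
exceptional lines, has degree at least $1+s$.
\end{remark}

\begin{thm}[Ando, see \cite{AW}, Th.~4.1]\label{conic}
Let $f\colon V\to U$ be a $K$-negative contraction of a smooth quasi-projective
variety, with all fibers of dimension one. Then $U$ is smooth and $f$ is a
conic bundle.
\end{thm}

In this situation the discriminant divisor $\Delta$ of $f$, whose support is
the locus of singular conics, satisfies the classical formula
\begin{equation}\label{discriminant}
f_*(K_V^2)+\Delta\sim-4K_U.
\end{equation}
To see this, set $\mathcal{E}:=f_*\ol(-K_{V/U})$. Then
$V\subset\pr(\mathcal{E})$ has class $2\xi-c_1(\mathcal{E})$, where $\xi$ is
the tautological class. Hence $\Delta\sim-c_1(\mathcal{E})$ and
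$f_*(K_{V/U}^2)\sim c_1(\mathcal{E})$, and \eqref{discriminant} follows by
expanding $K_V=K_{V/U}+f^*K_U$.

\begin{thm}\label{dim3}
\begin{enumerate}[$(a)$]
\item \emph{\cite[Th.~3.3]{mori}} The exceptional locus of a birational,
$K$-negative, elementary contraction of a smooth projective $3$-fold is a prime
divisor $F$. Either the contraction is the blow-up of a smooth curve in a
smooth $3$-fold, or $F$ is sent to a point. In the second case $F$ is $\pr^2$
with normal bundle $\ol(-1)$ or $\ol(-2)$, or a quadric with normal bundle
$\ol(-1)$.
\item \emph{\cite{MM}} A smooth Fano $3$-fold has Picard number at most $10$.
\item \emph{\cite[Th.~2.2]{gloria}} A locally factorial projective $3$-fold
with isolated canonical singularities has no small, $K$-negative, elementary
contraction.
\end{enumerate}
\end{thm}

\subsection{Maximal rational contractions}
\begin{definition}
A rational contraction of fiber type $X\dasharrow Y$ is \emph{maximal} if
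$\rho_{Y'}\leq\rho_Y$ for every rational contraction $X\dasharrow Y'$ with
$\dim Y'=\dim Y$.
\end{definition}

Maximal rational contractions are ``special'' in the sense of
\cite[\S 2]{fibrations}, and the next proof uses the arguments given there.

\begin{lemma}\label{maximal}
Let $X$ be a smooth Fano $4$-fold and $X\dasharrow Y$ a maximal rational
contraction, with $K$-negative model $f\colon\w X\to Y$ as in
Th.~\ref{SQM}$(b)$. Then:
\begin{enumerate}[$(a)$]
\item the image of a prime divisor of $\w X$ is either $Y$ or a divisor;
\item $Y$ is locally factorial, with canonical singularities;
\item if $B\subset Y$ is a prime divisor and $f^*B$ is irreducible, then $f^*B$
is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a prime divisor with $f(D)\neq Y$, and run a MMP for $-D$ over $Y$.
The rays involved are positive on $D$. Hence their loci lie over $f(D)$, none
of them is of fiber type, and $D$ is not contracted. On the final model $-D$ is
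semiample over $Y$, and defines a contraction onto a variety $Y'$ with a
birational morphism $Y'\to Y$. This morphism is an isomorphism by maximality.
So on the final model a multiple of $D$ is the pull-back of an effective
Cartier divisor of $Y$, and $f(D)$ is a $\Q$-Cartier prime divisor. This proves
$(a)$. Since every prime divisor of $Y$ has the form $f(D)$, it also shows that
$Y$ is $\Q$-factorial.

As $f$ is $K$-negative, a Cartier divisor on $\w X$ which is numerically
trivial over $Y$ is the pull-back of a Cartier divisor, by the relative base
point free theorem \cite[Th.~3.24]{KM}. Let $B\subset Y$ be a prime divisor.
By $(a)$ every component of $f^*B$ dominates $B$, so $f^*B$ has integral
coefficients and is Cartier. Therefore $B$ is Cartier. In the same way, if
$f^*B=\mu D$ with $D$ prime, then $\frac1\mu B$ is Cartier and $\mu=1$. Finally
$Y$ is log Fano and $K_Y$ is Cartier, so $Y$ is canonical.
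\end{proof}

\begin{remark}\label{vertical}
Let $f\colon\w X\to Y$ be a $K$-negative contraction of fiber type of a SQM of
$X$, with general fiber $F$. Let $\V_f\subset\Nu(\w X)$ be the span of the
prime divisors that do not dominate $Y$. Since $F$ is Fano, a divisor which is
numerically trivial on $F$ is linearly trivial on the generic fiber, so its
class lies in $\V_f$. Thus
$$\rho_X\leq\rho_F+\dim\V_f.$$
In the setting of Lemma \ref{maximal}, let $r_B$ be the number of components of
$f^*B$. Then $\dim\V_f\leq\rho_Y+\sum_B(r_B-1)$, the sum being over the prime
divisors of $Y$.
\end{remark}

\section{Prime divisors in SQMs of Fano $4$-folds}
\noindent Throughout this section $X$ is a smooth Fano $4$-fold with
$\delta_X\leq 2$. We first see to what extent the bound on $\delta_X$ survives
in a SQM; compare \cite[\S 3.2]{eff}.

\begin{lemma}\label{one}
Let $\w X$ be a SQM of $X$, and $D\subset\w X$ a prime divisor.
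\begin{enumerate}[$(a)$]
\item The subspace of $\N(\w X)$ spanned by $\N(D,\w X)$ and by the exceptional
lines meeting $D$ has codimension at most $2$.
\item If $D$ is covered by curves of degree one, then $\codim\N(D,\w X)\leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\wi D\subset\wi X$ and $D_X\subset X$ be the transforms of $D$. If
$N\in\Nu(\w X)$ is orthogonal to the subspace in $(a)$, then each term on the
right of \eqref{transform} is numerically trivial on $\wi D$. So $N_X$ is
orthogonal to $\N(D_X,X)$, and $(a)$ follows from $\delta_X\leq2$.

For $(b)$ it is enough to show that $D$ contains every exceptional line
$\ell_j$ that it meets. By Rem.~\ref{degree}, the curves of degree one that
cover $D$ avoid all exceptional lines. We lift them to $\wi D$ and specialize,
to get a connected effective cycle $\Gamma\subset\wi D$ such that
$$\Gamma\cap P_j\neq\emptyset,\qquad P_j\cdot\Gamma=0,\qquad
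p^*(-K_X)\cdot\Gamma=1.$$
By the last equality, $p(\Gamma)$ is an irreducible curve. As $-P_j$ is ample
on $P_j$, we have $\Gamma\not\subset P_j$, that is, $p(\Gamma)\not\subset L_j$.
On the other hand, the first two conditions force some component of $\Gamma$ to
lie in $P_j$. This component must be contracted by $p$, so it has the form
$\{pt\}\times\ell_j$. Hence $\ell_j\subset q(\Gamma)\subset D$.
\end{proof}

The following lemma is all that we need about fixed divisors. For
$\rho_X\geq6$ it is closely related to the classification in
\cite[Th.~1.2]{eff}, but the proof does not require identifying the divisor.

\begin{lemma}\label{key}
Let $h\colon X\dasharrow Z$ be a rational contraction of fiber type with
$\rho_Z\geq 4$, and $D\subset X$ a prime divisor whose image in $Z$ has
codimension at least $2$. Then there are a SQM $X'$ of $X$ on which $h$ is
regular, and a curve $C\subset X'$ contracted by $h$, such that
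$$D\cdot C=-1,\qquad d:=-K_{X'}\cdot C\geq 2,\qquad
-K_{X'}+dD\ \text{ is $h$-nef}.$$
\end{lemma}
\begin{proof}
On any SQM where $h$ is regular we have $h_*\ol(kD)=\ol_Z$ for all $k\geq0$,
because $Z$ is normal and $\codim h(D)\geq2$. So $D$ is not $h$-semiample, and
hence not $h$-nef.

We start from a model where $h$ is $K$-negative, and run a MMP for $D$ over $Z$
with scaling of $-K$. This means that at each step we take the largest
$\lambda>0$ such that $-K+\lambda D$ is $h$-nef, and an extremal ray $R$
contracted by $h$ with $D\cdot R<0$ and $(-K+\lambda D)\cdot R=0$. After
finitely many flips we reach a SQM $X'$ where $R$ is divisorial, with locus
$D$. Note that $R$ is $K$-negative, so $D$ is covered by rational curves with
class in $R$ \cite[Th.~1]{kawlength}.

Let $x\in D$ be very general, and let $C$ have minimal degree among the
rational curves through $x$ with class in $R$. Set $d:=-K_{X'}\cdot C$ and
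$e:=-D\cdot C\geq1$, so that $\lambda=d/e$. Since $\dim h(D)\leq1$,
\eqref{codim} gives $\codim\N(D,X')\geq3$. Then $d\geq2$ by Lemma
\ref{one}$(b)$, and it remains to prove that $e=1$.

The $3$-fold $D$ is a local complete intersection, it is smooth at $x$, and
$-K_D\cdot C=d+e$. By \cite[Th.~II.1.3]{kollar}, the space
$\operatorname{Hom}(\pr^1,D)$ has dimension at least $d+e+3$ at the
normalization of $C$. So $C$ moves in a family of rational curves through $x$
of dimension at least $d+e-2$. By bend-and-break and the minimality of $d$,
only finitely many of them pass through any given second point. Hence they
sweep out a subset of $D$ of dimension at least $d+e-1$, and $d+e\leq4$.

Suppose that $e\geq2$. Then $d=e=2$, and this holds for every very general $x$,
because $\lambda=1$. The curves through $x$ are dense in $D$, so the
contraction of $R$ sends $D$ to a point. Thus $\dim\N(D,X')=1$ and $-K_{X'}$ is
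ample on $D$. Moreover, by specialization, any two points of $D$ lie on an
effective one-cycle of degree $2$ in $D$. Such a cycle is either integral, or a
sum of two curves of degree one; by Rem.~\ref{degree} it cannot meet two
exceptional lines. So $D$ meets at most one exceptional line, and Lemma
\ref{one}$(a)$ gives $\rho_X\leq4$. This contradicts $\rho_X>\rho_Z\geq4$.
\end{proof}

\section{A bound for a class of weak Fano $3$-folds}\label{secweak}
\noindent This section concerns only $3$-folds. Its result will be applied in
\S\ref{sec3} to the target of a maximal rational contraction.

\begin{proposition}\label{weak}
Let $Y$ be a $\Q$-factorial log Fano $3$-fold. Assume that every SQM $Y'$ of
$Y$, including $Y$ itself, is locally factorial with isolated canonical
singularities, and that every elementary divisorial contraction of $Y'$ has
discrepancy greater than $1$. Then $\rho_Y\leq 9$.
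\end{proposition}

As in \cite{CJR,eff,fibrations}, we count blown-up points by means of the
anticanonical degree. We estimate the degree directly, by a computation with
two extremal rays in the manner of Mori and Mukai.

\begin{lemma}\label{point}
Let $W$ be a locally factorial projective $3$-fold with isolated canonical
singularities, and $g\colon W\to W_0$ an elementary divisorial contraction with
discrepancy $a>1$. Then $g$ is the blow-up of a smooth point.
\end{lemma}
\begin{proof}
Let $G$ be the exceptional divisor. Suppose that $g(G)$ is a curve. The inverse
image of a general hyperplane section of $W_0$ is a smooth surface on which $g$
is $K$-negative, so $g$ contracts a $(-1)$-curve $\Gamma$ in it. Then
$1=-K_W\cdot\Gamma=a(-G\cdot\Gamma)\geq a$, a contradiction.

So $g(G)$ is a point. The surface $G$ is integral and Gorenstein,
$L:=-G_{|G}$ is an ample Cartier divisor, and $K_G\equiv-(a+1)L$. For every
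integer $t\geq-1$ the divisor $-tG-K_W$ is $g$-ample, so $R^ig_*\ol_W(-tG)=0$
for $i>0$ by Kawamata--Viehweg vanishing. It follows that $H^i(G,tL)=0$ for
$i>0$ and $t\geq-1$, and by Riemann--Roch
$$h^0(G,tL)=1+\tfrac12\,t(t+a+1)L^2\qquad\text{for }t\geq-1.$$
For $t=-1$ we get $aL^2=2$, hence $L^2=1$ and $a=2$. For $t=1$ we then get
$h^0(G,L)=3$. An integral projective surface with an ample line bundle of
degree one having three independent sections is $(\pr^2,\ol(1))$
\cite[Th.~1.1]{KO}. As $G$ is Cartier, $W$ is smooth along $G$, and the normal
bundle of $G$ is $\ol(-1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{weak}]
By a \emph{model} we mean a $\Q$-factorial target of a birational rational
contraction of $Y$.

\begin{step}\label{nef}
The divisor $-K_{Y'}$ is nef and big for every SQM $Y'$ of $Y$. Moreover
$-K_Y+2G$ is movable for every prime divisor $G\subset Y$.
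\end{step}
Since $-K_{Y'}$ is big, it is positive on extremal rays of fiber type. It is
positive on divisorial rays by assumption. By Th.~\ref{dim3}$(c)$ a small ray
is not $K$-negative; nor is it $K$-positive, since its flip would have a
$K$-negative small ray. So $-K_{Y'}$ is nef.

By Lemma \ref{point}, a divisorial ray of $Y'$ is spanned by a line $l$ in a
plane with normal bundle $\ol(-1)$, and $(-K_{Y'}+2G)\cdot l=2+2G\cdot l\geq0$.
Hence a MMP for the big divisor $-K_Y+2G$ consists only of flips, and this
divisor is movable.

\begin{step}\label{models}
Every model $W$ is locally factorial with isolated canonical singularities, its
elementary divisorial contractions are blow-ups of smooth points, $-K_W$ is
nef, and
$$(-K_W)^3>8(\rho_Y-\rho_W).$$
\end{step}
Consider an elementary divisorial contraction of $W$, with exceptional divisor
$G$ and discrepancy $a$. By \ref{nef} and push-forward, $-K_W+2G$ is movable.
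It is therefore non-negative on a general contracted curve, which means that
$a\geq2$. So the second assertion follows from the first one and Lemma
\ref{point}.

We prove the others by induction on $\rho_Y-\rho_W$, the case of a SQM being
given by \ref{nef}. If $\rho_W<\rho_Y$, take a SQM $Y'$ with a morphism
$Y'\to W$, and run a MMP over $W$ for the sum of the exceptional divisors. By
the negativity lemma all of them get contracted, so the MMP ends with $W$,
which is $\Q$-factorial. Its last step is an elementary divisorial contraction
$g\colon W'\to W$. By induction $g$ is the blow-up of a smooth point, with
exceptional divisor $G'$. Thus the singularities of $W$ are those of $W'$, the
divisor $g^*(-K_W)=-K_{W'}+2G'$ is nef, and $(-K_W)^3=(-K_{W'})^3+8$.

\begin{parg}\label{reduction}
If two models differ by a SQM, their anticanonical divisors, being nef, have
the same pull-back to a common resolution. So for a divisor $F$, the number
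$K^2\cdot F$ is the same on both.

We can assume that $\rho_Y\geq2$. A prime divisor which is not movable can be
contracted after flips. Doing this repeatedly, we reach a model $W$ such that
either $\rho_W=2$, or $\rho_W\geq3$ and $\Eff(W)=\Mov(W)$.
\end{parg}

\begin{step}\label{two}
If $\rho_W=2$, then $(-K_W)^3\leq57$.
\end{step}
The two boundary rays of $\Mov(W)$ give elementary contractions
$\ph_i\colon W_i\to Z_i$ of SQMs of $W$, for $i=1,2$, each divisorial or of
fiber type. We choose an effective integral divisor $F_i$, and a curve
$C_i\subset W_i$ contracted by $\ph_i$, with the following invariants:
$$\begin{array}{l|c|c|c}
\ph_i & F_i\cdot C_i & c_i:=-K\cdot C_i & k_i:=K^2\cdot F_i\\ \hline
\text{blow-up of a point} & -1 & 2 & 4\\
\text{onto a curve} & 0 & \leq3 & \leq 9\\
\text{onto a surface} & 0 & 2 & \leq12
\end{array}$$
In the first case $F_i$ is the exceptional plane and $C_i$ is a line. In the
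second case $F_i$ is a general fiber, which is a smooth del Pezzo surface, and
$C_i\subset F_i$ is a curve of minimal degree.

In the third case $C_i$ is a general fiber. Since $\ph_i$ is elementary, it
sends no divisor to a point, and $Z_i$ is a $\Q$-factorial rational surface
with $\rho_{Z_i}=1$. The minimal resolution of $Z_i$ is $\pr^2$ or has a
ruling, and the image $\Lambda\subset Z_i$ of a general line or fiber satisfies
$-K_{Z_i}\cdot\Lambda\leq3$. We set $F_i:=\ph_i^*\Lambda$. Outside finitely
many points of $Z_i$ the map $\ph_i$ is a conic bundle by Th.~\ref{conic}, so
\eqref{discriminant} gives $k_i=(-4K_{Z_i}-\Delta)\cdot\Lambda\leq12$.

The classes of $F_1$ and $F_2$ generate $\Eff(W)$. Hence
$-K_W\equiv x_1F_1+x_2F_2$ with $x_1,x_2>0$, and $(-K_W)^3=x_1k_1+x_2k_2$. The
numbers $n_1:=F_2\cdot C_1$ and $n_2:=F_1\cdot C_2$ are integers, because $W_1$
and $W_2$ are locally factorial. They satisfy
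$$c_1=(F_1\cdot C_1)x_1+n_1x_2,\qquad c_2=n_2x_1+(F_2\cdot C_2)x_2,$$
so that $n_1,n_2\geq1$. Up to symmetry there are three possibilities.
\begin{enumerate}[$\bullet$]
\item Both maps are of fiber type. Then $x_1\leq c_2$ and $x_2\leq c_1$, so
$(-K_W)^3\leq c_2k_1+c_1k_2\leq54$.
\item Only $\ph_2$ is of fiber type. Then $x_1\leq c_2$ and $x_2\leq2+x_1$, so
$(-K_W)^3\leq4c_2+(2+c_2)k_2\leq57$.
\item Both maps are blow-ups. The sum of the two equations is
$4=(n_2-1)x_1+(n_1-1)x_2$, so we can assume that $n_2\geq2$. Then $x_1\leq4$
and $x_2\leq2+x_1\leq6$, so $(-K_W)^3\leq40$.
\end{enumerate}

\begin{step}\label{three}
If $\rho_W\geq3$ and $\Eff(W)=\Mov(W)$, then $\rho_W=3$ and $(-K_W)^3\leq54$.
\end{step}
Every facet of $\Eff(W)$ is a union of cones $\ph^*\Nef(Z)$, where
$\ph\colon W'\to Z$ is an elementary contraction of fiber type of a SQM of $W$.
As $\rho_Z\geq2$, $Z$ is a surface. It has no birational elementary
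contraction, because the pull-back of the exceptional curve would not be
movable. So $\rho_Z=2$, $\rho_W=3$, and both boundary rays of $\Nef(Z)$ give
contractions onto curves.

Consequently each extremal ray of $\Eff(W)$ is spanned by the general fiber $F$
of a contraction of a SQM of $W$ onto a curve. The surface $F$ is smooth with
$-K_F$ nef and big, so $K^2\cdot F\leq9$. By Carath\'eodory's theorem we can
write $-K_W\equiv x_1F_1+x_2F_2+x_3F_3$ with three such divisors and
$x_i\geq0$. Given $i$, choose a facet not containing $[F_i]$, and let $C$ be a
general fiber of a corresponding $\ph$. Then $C$ is non-negative on $\Eff(W)$,
$F_i\cdot C\geq1$, and $-K\cdot C=2$. Thus $x_i\leq2$, and
$(-K_W)^3\leq3\cdot2\cdot9$.

\medskip

By \ref{models} -- \ref{three}, either $8(\rho_Y-2)<57$ or $8(\rho_Y-3)<54$. In
both cases $\rho_Y\leq9$.
\end{proof}

\section{Fano $4$-folds over surfaces}\label{secsurf}
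\noindent We now turn to two-dimensional targets, for which we prove the
following.

\begin{thm}\label{surf}
Let $X$ be a smooth Fano $4$-fold with $\delta_X\leq2$. If $X$ has a rational
contraction onto a surface not isomorphic to $\pr^2$, then $\rho_X\leq17$.
\end{thm}

Fix a maximal rational contraction of $X$ onto a surface $S$, with $K$-negative
model $f\colon\w X\to S$. By Lemma \ref{maximal}$(a)$ all fibers of $f$ have
dimension $2$. The general fiber $F$ is a smooth del Pezzo surface. The proof
of the first lemma is due to Fujita, see \cite[Prop.~1.4]{ABW}.

\begin{lemma}\label{smooth}
The surface $S$ is smooth and rational.
\end{lemma}
\begin{proof}
It is rational because $X$ is rationally connected. Since $S$ is canonical, a
point $s\in S$ has an analytic neighborhood $U=V/\Gamma$, where
$V\subset\mathbb{C}^2$ is a ball and $\Gamma$ is a finite linear group acting
freely outside the origin. Let $T$ be the normalization of $f^{-1}(U)\times_UV$.
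The quotient map $T\to f^{-1}(U)$ is unramified outside $f^{-1}(s)$, which has
codimension $2$, so it is \'etale by purity. Thus $T$ is smooth and $\Gamma$
acts freely on it. The map $T\to V$ is equidimensional, hence flat, so its
central fiber $T_0$ has $\chi(\ol_{T_0})=\chi(\ol_F)=1$. As $\Gamma$ acts
freely on $T_0$, its order divides $\chi(\ol_{T_0})$, and $\Gamma$ is trivial.
\end{proof}

\begin{lemma}\label{components}
Let $B\subset S$ be an integral curve such that $f^*B$ is reducible. Then
$f^*B$ has at most three components, and one of them is covered by curves of
degree one.
\end{lemma}
\begin{proof}
Let $\Lambda\subset S$ be a general very ample curve. Then
$T:=f^{-1}(\Lambda)$ is a smooth $3$-fold, and $H:=-K_T$ agrees with
$-K_{\w X}$ on the fibers of $T\to\Lambda$. Let $\sum_{i=1}^km_iF_i$ be the
fiber over a point of $\Lambda\cap B$, so that $k\geq2$. This point is general
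in $B$, so it is enough to show that $k\leq3$ and that some $F_i$ is covered by
curves of degree one.

Set $c_{ij}:=H\cdot F_i\cdot F_j$. For $i\neq j$ we have $c_{ij}\geq0$, with
equality exactly when $F_i\cap F_j=\emptyset$. Since $\sum_jm_jc_{ij}=0$ and
the fiber is connected, $c_{ii}<0$. So $F_i$ is negative on some extremal ray
of $T$ over $\Lambda$, and it is one of the divisors of Th.~\ref{dim3}$(a)$. If
it is contracted to a point, the list gives $c_{ii}=-2$. If it is contracted to
a curve of genus $g$, then $c_{ii}=2g-2$. In this case $g=0$, again
$c_{ii}=-2$, and $F_i$ is a Hirzebruch surface whose fiber $e$ has
$H\cdot e=-F_i\cdot e=1$.

If $F_i$ is contracted to a point, every other component $F_j$ that meets it is
ample on it. Then $F_j$ is positive on the curves in $F_i\cap F_j$, so it is
not contracted to a point. Hence some component is a Hirzebruch surface as
above, and is covered by curves of degree one.

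Suppose that $k\geq4$. By Zariski's lemma, the form $(c_{ij})$ is negative
definite on any set of at most three components. So $c_{ij}\leq1$ for
$i\neq j$, and no three components meet pairwise. By connectedness some $F_i$
meets at least two other components. The curves $\Gamma_j:=F_{j|F_i}$ cut on
$F_i$ by the other components that meet it are pairwise disjoint, and
$H\cdot\Gamma_j=1$. In particular they are not ample, so $F_i$ is a Hirzebruch
surface with fiber $e$ as above.

On $F_i$, a curve of degree one for an ample divisor is a fiber or a minimal
section, and a fiber meets every section. So all the $\Gamma_j$ have the same
class $\Gamma$. Then $-F_{i|F_i}\equiv\sum_j(m_j/m_i)\Gamma_j$ is proportional
to $\Gamma$, and $c_{ii}=-2$ gives $-F_{i|F_i}\equiv2\Gamma$. This is
incompatible with $-F_i\cdot e=1$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{surf}]
If $\rho_S=1$, the given rational contraction is itself maximal, and its target
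is $\pr^2$ by Lemma \ref{smooth}. This is excluded, so $\rho_S\geq2$.

\begin{parg}\emph{The case $\rho_S\geq4$.}
By \eqref{codim} and Lemma \ref{one}$(b)$, no prime divisor lying over a curve
of $S$ is covered by curves of degree one. Thus $f^*B$ is a prime divisor for
every integral curve $B\subset S$, by Lemmas \ref{components} and
\ref{maximal}$(c)$. Moreover $\rho_F\leq8$, because a del Pezzo surface with
Picard number $9$ is covered by its anticanonical curves, which have degree
one. By Rem.~\ref{vertical} we get $\rho_X\leq\rho_S+8$.

It remains to see that $\rho_S\leq9$. We assume that $\rho_S\geq5$ and show
that $S$ is a del Pezzo surface; compare \cite[Prop.~4.1]{eff}. An extremal ray
of $\NE(S)$ gives a birational contraction $g\colon S\to Z$ of an integral
curve $\Gamma$, with $\Gamma^2=-n<0$. We apply Lemma \ref{key} to $g\circ f$
and $D:=f^*\Gamma$, and get a curve $C\subset X'$, contracted in $Z$, with
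$D\cdot C=-1$.

For every $N\in\Pic(S)$, the class $N+\frac{N\cdot\Gamma}{n}\Gamma$ comes from
$Z$. So the transform of $f^*N$ in the smooth variety $X'$ has intersection
$\frac{N\cdot\Gamma}{n}$ with $C$, and this number is an integer. Since
$\Pic(S)$ is unimodular, $\Gamma$ is divisible by $n$ in $\Pic(S)$. Then $n^2$
divides $\Gamma^2$, and $n=1$.

Finally let $(S,\Theta)$ be klt with $-(K_S+\Theta)$ ample. Then
$(K_S+\Gamma)\cdot\Gamma\leq(K_S+\Theta)\cdot\Gamma<0$, so $\Gamma$ is a
$(-1)$-curve. Hence $-K_S$ is positive on all extremal rays, and is ample.
\end{parg}

\begin{parg}\emph{The case $\rho_S\in\{2,3\}$.}
Here $S$ is a Hirzebruch surface, or its blow-up at one point. Let
$\pi\colon S\to\pr^1$ be a ruling; it has at most one reducible fiber, with two
components. Set $h:=\pi\circ f$. On a $K$-negative model of $h$ the general
fiber is a smooth Fano $3$-fold, and $\V_h$ does not depend on the model. So
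$$\rho_X\leq10+\dim\V_h$$
by Rem.~\ref{vertical} and Th.~\ref{dim3}$(b)$. If $f^*B$ is irreducible for
every component $B$ of a fiber of $\pi$, then $\dim\V_h\leq2$.

Otherwise, by Lemma \ref{components}, some fiber $\Phi$ of
$h\colon\w X\to\pr^1$ has a component $E$ covered by curves of degree one, and
$\Phi$ has at most six components. The components of all the other fibers are
disjoint from $E$. Their span is therefore orthogonal to $\N(E,\w X)$, and has
dimension at most $2$ by Lemma \ref{one}$(b)$. This span contains $[\Phi]$, so
we obtain all of $\V_h$ by adding at most five components of $\Phi$. Hence
$\dim\V_h\leq7$ and $\rho_X\leq17$.\qedhere
\end{parg}
\end{proof}

\section{Fano $4$-folds over $3$-folds}\label{sec3}
\noindent The last case is that of three-dimensional targets.

\begin{thm}\label{threefolds}
Let $X$ be a smooth Fano $4$-fold with $\delta_X\leq2$. If $X$ has a rational
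contraction onto a $3$-fold, then $\rho_X\leq12$.
\end{thm}

Consider any maximal rational contraction of $X$ onto a $3$-fold $Y$, with
$K$-negative model $f\colon\w X\to Y$. By Lemma \ref{maximal}$(a)$, only
finitely many fibers of $f$ have dimension greater than one. By
Th.~\ref{conic}, outside a finite subset of $Y$ the base is smooth and $f$ is a
conic bundle; let $\Delta\subset Y$ be the discriminant divisor. In particular
$Y$ is locally factorial with isolated canonical singularities, by Lemma
\ref{maximal}$(b)$.

The argument for the next lemma is that of Romano \cite{romano}, as adapted in
\cite[\S 3]{fibrations}.

\begin{lemma}\label{relative}
We have $\rho_X\leq\rho_Y+3$.
\end{lemma}
\begin{proof}
Let $B_1,\dotsc,B_m\subset Y$ be the prime divisors with reducible pull-back.
The general fiber over $B_i$ is a pair of distinct lines $e_i+e_i'$, each of
degree one. Accordingly $f^*B_i=E_i+E_i'$, with
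$E_i\cdot e_i=-E_i'\cdot e_i<0$. By Rem.~\ref{vertical} we have
$\rho_X\leq\rho_Y+1+m$.

Suppose that $B_i$ meets $B_j$, with $i\neq j$. These divisors are Cartier, so
they share a curve, and hence a point over which $f$ is a conic bundle. Both
$e_i+e_i'$ and $e_j+e_j'$ specialize to the conic over this point. So $e_i$ is
numerically equivalent to $e_j$ or to $e_j'$, which is impossible because
$E_i\cdot e_j=E_i\cdot e_j'=0$. Thus the $B_i$ are pairwise disjoint.

If $m\geq3$, the classes of $E_2,E_2',E_3$ are orthogonal to $\N(E_1,\w X)$.
They are linearly independent: intersecting a relation with $e_3$ and $e_2$
reduces it to a multiple of $f^*B_2\not\equiv0$. This contradicts Lemma
\ref{one}$(b)$ for $E_1$, so $m\leq2$.
\end{proof}

\begin{proposition}\label{discrepancy}
If $\rho_Y\geq5$, then every elementary divisorial contraction
$g\colon Y\to Z$ has discrepancy $a>1$.
\end{proposition}
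\begin{proof}
Let $G$ be the exceptional divisor. Since $g$ is elementary and
$\dim g(G)\leq1$, we have $\dim\N(G,Y)\leq2$. By \eqref{codim} and Lemma
\ref{one}$(b)$, no component of $f^*G$ is covered by curves of degree one. So
$G$ is not a component of $\Delta$, and $D:=f^*G$ is a prime divisor.

We apply Lemma \ref{key} to $h:=g\circ f$ and $D$. For some $d\geq2$ and a
sufficiently ample divisor $A$ on $Z$, the divisor $-K+dD+h^*A$ is nef, hence
semiample, on a SQM of $X$. So on $\w X$ there is an effective $\Q$-divisor
$$M\sim_{\Q}-K_{\w X}+f^*(dG+g^*A)$$
whose support does not contain $D$. Next, $-K_X+\varepsilon D$ is ample on $X$
for a small rational $\varepsilon>0$. The stable base locus of its transform in
$\w X$ is contained in the exceptional lines. So there is an effective
$\Q$-divisor
$$H\sim_{\Q}-K_{\w X}+\varepsilon f^*G$$
whose support contains no component of $M$ or of $M\cap D$.

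Then $H\cdot M$ is an effective $2$-cycle with no component in $D=f^{-1}(G)$.
Therefore $\Xi:=f_*(H\cdot M)+\Delta$ is an effective $\Q$-divisor on $Y$ whose
support does not contain $G$. We compute its class on the open subset where $f$
is a conic bundle. By the projection formula and \eqref{discriminant},
\begin{align*}
\Xi&\sim_{\Q}f_*(K_{\w X}^2)+\Delta+2(d+\varepsilon)G+2g^*A\\
&\sim_{\Q}-4K_Y+2(d+\varepsilon)G+2g^*A
=(2d+2\varepsilon-4a)G+g^*(2A-4K_Z).
\end{align*}
Let $\Gamma\subset G$ be a curve contracted by $g$ and not contained in the
support of $\Xi$. Then $\Xi\cdot\Gamma\geq0$ and $G\cdot\Gamma<0$, so
$a\geq(d+\varepsilon)/2>1$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{threefolds}]
By Lemma \ref{relative} it suffices to show that $\rho_Y\leq9$, and we can
assume that $\rho_Y\geq5$. For every SQM $Y'$ of $Y$, the composition
$X\dasharrow Y'$ is again a maximal rational contraction. So $Y'$ is locally
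factorial with isolated canonical singularities, and Prop.~\ref{discrepancy}
holds for $Y'$. Then Prop.~\ref{weak} gives $\rho_Y\leq9$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
A Fano product of two surfaces has $\rho_X\leq18$, so we assume that $X$ is not
such a product, and show that $\rho_X\leq17$. By Th.~\ref{defect} we can
suppose that $\delta_X\leq2$. The only normal projective curve dominated by $X$
is $\pr^1$, hence $Y$ is a $3$-fold or a surface different from $\pr^2$. We
conclude by Theorems \ref{surf} and \ref{threefolds}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{second}]
We reduce to Th.~\ref{threefolds} as in \cite{fibrations}. We can assume that
the target is projective; let $M$ be the pull-back to $X$ of a general very
ample divisor. Then $M$ is movable, with Iitaka dimension at least $3$. It is
not big, because it is trivial on the general fibers, which are complete
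curves. So a multiple of $M$ defines a rational contraction onto a $3$-fold,
and Theorems \ref{defect} and \ref{threefolds} give $\rho_X\leq12$.
\end{proof}

\end{document}
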